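\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\opseg}{\ensuremath{\mathtt{segment}}}
\newcommand{\opcol}{\ensuremath{\mathtt{color}}}
\newcommand{\dom}{\ensuremath{\mathrm{dom}}}
\newcommand{\dist}{\ensuremath{\mathrm{dist}}}
\newcommand{\lo}{\ensuremath{\mathrm{lo}}}
\newcommand{\hi}{\ensuremath{\mathrm{hi}}}
\newcommand{\Comp}{\ensuremath{\mathrm{Comp}}}

\title{Exact Bandwidth Below $4^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact computation of the bandwidth of an $n$-vertex graph. Cygan and Pilipczuk
solved this problem in $O(4.83^n)$ time and $O^*(4^n)$ space\footnote{The $O^*$ notation hides
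factors polynomial in $n$.}, and later in $O(4.383^n)$ time and space. The latter bound has stood since 2010.

We give a deterministic algorithm that needs $O(3.775^n)$ time and space. Its main idea is to handle
small groups of vertices out of turn, so that both the processed and the unprocessed part of the graph
always have few connected components. A state of the search can then be described from
either of the two parts, and we count states using the shorter description.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph on $n$ vertices, and write $[m]=\{1,\ldots,m\}$.
An {\em ordering} of $G$ is a bijection $\pi:V\to[n]$. It is a {\em $b$-ordering} if
$|\pi(u)-\pi(v)|\le b$ for all $uv\in E$. The least $b$ for which a $b$-ordering exists is the
{\em bandwidth} ${\rm bw}(G)$, and the {\sc Bandwidth} problem is to find an ordering that attains it.
Since all values of $b$ can be tried in turn, it is enough to solve the following version: given $G$ and $1\le b<n$,
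find a $b$-ordering or report that there is none.

We briefly recall the earlier work. The problem is NP-hard already for trees of maximum degree
three~\cite{garey}, while for each fixed $b$ it can be solved in polynomial time~\cite{saxe}.
The first single-exponential algorithm is due to Feige and Kilian (see~\cite{feige}) and takes $O^*(10^n)$ time.
Cygan and Pilipczuk lowered the time to $O^*(5^n)$~\cite{cp5}, then to $O(4.83^n)$ with
$O^*(4^n)$ space~\cite{cp483}, and finally to $O(4.383^n)$ with space of the same order~\cite{cp4383}.
In polynomial space they obtained $O(9.363^n)$~\cite{cprev}. To our knowledge $O(4.383^n)$ is the best
bound so far; see also the recent overview in~\cite{cln}. The subexponential algorithms for 3-SAT announced in
October 2026 save a factor of about $\sqrt{\log N}$ in the exponent for formulas of size $N$
(see~\cite{aftereth} for the statements). Writing down an ordering takes $\Theta(n\log n)$ bits,
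so they do not apply directly, and we do not use them.

In this paper we solve {\sc Bandwidth} in $O(3.775^n)$ time and space. This improves both bounds
of~\cite{cp483} and both bounds of~\cite{cp4383}. Our starting point is the framework of Cygan and Pilipczuk.
From it we take the color order of positions~\cite{cp5}, the search over partial assignments of vertices to
segments~\cite{cp4383,cprev}, and the counting of such assignments along spanning trees.
We add two ingredients. The first is a way of reserving positions for small groups of vertices that
have not been chosen yet, and of promising future positions to groups that have. Such positions are
only counted by type. (Counting interchangeable objects by type is a familiar device in layout problems,
see e.g.~\cite{fellows}; here it serves to keep the processed set $A$ and its complement almost connected.)
The second is a signature that merges partial assignments with the same completions. Together they leave
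about $\min(3^{|A|},5^{n-|A|})$ states for each set $A$.
Section~\ref{s:alg} presents the algorithm and proves it correct, and Section~\ref{s:analysis} bounds its
time and space. The proofs are self-contained.

\section{The algorithm}\label{s:alg}

Components of $G$ can be ordered separately and concatenated, so we assume that $G$ is connected.
We also assume that $n$ exceeds a sufficiently large constant. Logarithms are binary.

Small values of $b$ are handled by a standard dynamic program in the spirit of~\cite{saxe}.
Fill the positions from left to right, and remember the set of used vertices together with the sequence
of the last $b$ of them (all of them, if fewer are used). A new vertex may be appended exactly when all its
used neighbors occur in this sequence. There are at most $2^n(n+1)^b$ such records, so for
$b\le n/\log^2 n$ this takes $2^{n+O(n/\log n)}$ time. From now on $b>n/\log^2n$, and we put
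$$k=\Big\lceil\frac{n}{b+1}\Big\rceil\le\log^2n+1,\qquad D=\big\lceil\sqrt{\log n}\,\big\rceil<n.$$
A connected component of an induced subgraph of $G$ is {\em small} if it has at most $D$ vertices, and
{\em large} otherwise. An induced subgraph has at most $n/D$ large components. We identify components with their vertex sets.

\subsection{Segments and the color order}

As in~\cite{cp5}, for a position $p\in[n]$ let $\opseg(p)=\lceil p/(b+1)\rceil\in[k]$ and
$\opcol(p)=((p-1)\bmod(b+1))+1$. The {\em color order} lists the positions by increasing color, and
positions of equal color by increasing segment. We call the $t$-th position of this list {\em slot} $t$,
and denote its segment by $\sigma_t$.

A {\em schedule} is a bijection $\tau:V\to[n]$. It represents the ordering that puts each vertex $v$ in
slot $\tau(v)$. We call $\tau$ {\em valid} if this ordering is a $b$-ordering. The next lemma restates the
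main observation of~\cite{cp5}.

\begin{lemma}\label{l:color}
A schedule $\tau$ is valid iff $\sigma_{\tau(u)}-\sigma_{\tau(v)}\in\{0,1\}$ for every edge $uv$ with $\tau(u)<\tau(v)$.
\end{lemma}

\begin{proof}
Let $\tau(u)<\tau(v)$, and let $p$ and $q$ be the positions of $u$ and $v$. Put
$\delta=\opseg(p)-\opseg(q)$ and $\gamma=\opcol(q)-\opcol(p)$, so that $p-q=(b+1)\delta-\gamma$.
Since $p$ precedes $q$ in the color order, we have $0\le\gamma\le b$, and $\gamma\ge1$ if $\delta\ge0$.
Hence $|p-q|\le b$ for $\delta\in\{0,1\}$. For $\delta\ge2$ we get $p-q>b$, and for $\delta\le-1$ we get $p-q<-b$.
\end{proof}

\subsection{Plans: fixing vertices out of turn}

Lemma~\ref{l:color} suggests fixing the segments of the vertices in the order given by $\tau$.
However, the lemma compares only adjacent vertices, so any order that agrees with $\tau$ on the edges
serves equally well. We now describe a family of such orders.

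\begin{definition}\label{d:plan}
A {\em plan} for a schedule $\tau$ is a partition of $V$ into a sequence of nonempty {\em blocks}
$X_1,\ldots,X_r$, each of size at most $D$, together with integer {\em moments}
$0=c_0\le c_1\le\cdots\le c_r\le n$. Each block $X_j$ is designated as one of the following:
\begin{enumerate}
\item {\em punctual}: $X_j=\{v\}$ and $\tau(v)=c_j>c_{j-1}$;
\item {\em early}: $\tau(v)\le c_j$ for all $v\in X_j$, and no edge joins $X_j$ to a preceding block;
\item {\em late}: $\tau(v)>c_j$ for all $v\in X_j$, and no edge joins $X_j$ to a subsequent block.
\end{enumerate}
The sets $X_1\cup\cdots\cup X_j$ are the {\em prefixes} of the plan. Its {\em fixing order} lists the
blocks one after another, and the vertices of each block by increasing $\tau$.
\end{definition}

\begin{lemma}\label{l:agree}
For every plan for $\tau$ and every edge $uv$, the vertex $u$ precedes $v$ in the fixing order iff $\tau(u)<\tau(v)$.
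\end{lemma}

\begin{proof}
Inside a block this holds by definition. Suppose that $u\in X_i$ and $v\in X_j$ with $i<j$. Because of the edge $uv$,
the block $X_i$ is not late and the block $X_j$ is not early. Thus $\tau(u)\le c_i\le c_j\le\tau(v)$,
and $\tau(u)<\tau(v)$ because $\tau$ is injective.
\end{proof}

\begin{definition}
A set $S\subseteq V$ is {\em cohesive} if there is a set $W\subseteq V$ with $|W|\le2D$ such that
$G[S\cup W]$ has at most $n/D+1$ components. A set $A$ is {\em tame} if both $A$ and $V\setminus A$ are cohesive.
\end{definition}

In particular, $\emptyset$ and $V$ are tame. The algorithm rests on the following lemma.

\begin{lemma}\label{l:plan}
Every schedule has a plan in which all prefixes are tame.
\end{lemma}

\begin{proof}
Let $v_t=\tau^{-1}(t)$ and $R_t=\{v_1,\ldots,v_t\}$. We first build a plan with cohesive prefixes, and then
modify it to make their complements cohesive as well.

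\medskip\noindent{\em Step 1: postponing small components.}
Let $C_t$ be the union of the large components of $G[R_t]$. Then $C_0=\emptyset$ and $C_n=V$.
Consider $t=1,\ldots,n$ in turn. If $v_t$ lies in a small component of $G[R_t]$, then $C_t=C_{t-1}$ and we
output nothing. Otherwise $C_t\setminus C_{t-1}$ consists of $v_t$ and of the small components of
$G[R_{t-1}]$ adjacent to $v_t$. We output these components one by one as early blocks with moment $t-1$,
and then $\{v_t\}$ as a punctual block with moment $t$.

Denote the resulting blocks by $Z_1,\ldots,Z_q$ and their moments by $d_1\le\cdots\le d_q$, and put
$U_i=Z_1\cup\cdots\cup Z_i$ and $U_0=\emptyset$. This is a plan. Indeed, an early block with moment $t-1$ is a component of
$G[R_{t-1}]$, and all blocks before it are contained in $R_{t-1}$. Also, all blocks before a punctual block
$\{v_t\}$ have moments at most $t-1$. Moreover, for every $i\in[q]$:
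\begin{enumerate}
\item[(a)] $G[Z_i]$ is connected;
\item[(b)] $U_i$ is a union of components of $G[R_{d_i}]$;
\item[(c)] there is a vertex $w_i$ such that $G[U_i\cup\{w_i\}]$ has at most $n/D+1$ components.
\end{enumerate}
To see (b) and (c), suppose that $Z_i$ was output while considering $t$, and take $w_i=v_t$. If $Z_i=\{v_t\}$, then $U_i=C_t$.
Otherwise $U_i$ consists of $C_{t-1}$ and some components of $G[R_{t-1}]$, each adjacent to $v_t$.

\medskip\noindent{\em Step 2: advancing small components.}
Let $B_i$ be the union of the large components of $G-U_i$. Then $B_0=V$ and $B_q=\emptyset$.
We build the final plan in stages $i=1,\ldots,q$, so that after stage $i$ the blocks output so far partition
$V\setminus B_i$. By (a), the set $Z_i$ lies in a single component $K$ of $G-U_{i-1}$.
If $K$ is small, then $B_i=B_{i-1}$ and we output nothing.

Suppose that $K$ is large. The components of $G-U_i$ are those of $G-U_{i-1}$ other than $K$, together with the
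components of $G[K\setminus Z_i]$. Each of the latter is adjacent to $Z_i$, since $G[K]$ is connected. Call the small ones among them {\em new}.
Then $B_{i-1}\setminus B_i$ is the union of $Z_i$ and the new components. We output $Z_i$, keeping its type.
Then, for each new component $Y$ in turn, we output
$$Y^-=Y\cap R_{d_i}\ \text{ as an early block, followed by }\ Y^+=Y\setminus R_{d_i}\ \text{ as a late block},$$
skipping empty sets. All blocks of this stage get the moment $d_i$.

We check that the types are correct. The blocks of previous stages cover exactly $U_{i-1}$ and the small components
of $G-U_{i-1}$, and $Z_i\subseteq K$ has no neighbor in those components. So if $Z_i$ was early, it is still early.
If $Z_i$ was punctual, it is still punctual, since all previous moments are among $d_1,\ldots,d_{i-1}$.
Now let $Y$ be a new component. All neighbors of $Y$ outside $Y$ lie in $U_i$, which is covered before $Y$ is reached.
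Hence $Y^+$ has no neighbor in a subsequent block. Finally, $Y^-\subseteq R_{d_i}\setminus U_i$ has no
neighbor in $U_i$ by (b), so it has no neighbor in a preceding block.

It remains to show that a prefix $A$ ending with a block of stage $i$ is tame. If this block is of the form $Y^-$,
let $Y$ be the corresponding new component, and otherwise let $Y=\emptyset$. The set $A\cup Y$ consists of $U_i$ and
some components of $G-U_i$. Each of them is adjacent to $U_i$, as $G$ is connected. By (c), the set
$A\cup Y\cup\{w_i\}$ therefore induces at most $n/D+1$ components. The set $(V\setminus A)\cup Y\cup Z_i$
consists of $B_i$, the connected set $Z_i$, and some new components, each adjacent to $Z_i$.
So it also induces at most $n/D+1$ components. Both $Y\cup\{w_i\}$ and $Y\cup Z_i$ have at most $2D$ elements,
and thus $A$ is tame.
\end{proof}

\subsection{Signatures: merging partial assignments}

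An integer-valued function on a set $S\subseteq V$ is {\em $\rho$-smooth} if its values at the two ends of
every edge of $G[S]$ differ by at most $\rho$. The feasible assignments defined below are essentially the partial
bucket functions of~\cite{cprev}.

\begin{definition}
An {\em assignment} is a $1$-smooth function $f:A\to[k]$, where $A=\dom(f)\subseteq V$.
A {\em completion} of $f$ is a $1$-smooth function $g:V\setminus A\to[k]$ such that $f(a)-g(u)\in\{0,1\}$
for every edge $au$ with $a\in A$ and $u\notin A$. The set of completions is denoted by $\Comp(f)$, and $f$ is
{\em feasible} if this set is nonempty.
\end{definition}

The empty assignment is feasible. So is every assignment with domain $V$, whose only completion is the empty function.

\begin{definition}
To {\em fix} a vertex $v\notin\dom(f)$ in a segment $s\in[k]$ is to extend $f$ by $v\mapsto s$. This is {\em allowed}
if $f(a)-s\in\{0,1\}$ for all neighbors $a\in\dom(f)$ of $v$, and the extended assignment is feasible.
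\end{definition}

\begin{lemma}\label{l:fix}
Let $f$ be an assignment with domain $A$. Whether fixing $v$ in $s$ is allowed depends only on $A$, $\Comp(f)$, $v$ and $s$.
If it is allowed, the same data determine the set of completions of the extended assignment $f'$.
\end{lemma}

\begin{proof}
Let $F$ be the set of restrictions to $V\setminus(A\cup\{v\})$ of those $g\in\Comp(f)$ that satisfy $g(v)=s$ and
$g(u)\le s$ for all neighbors $u\notin A$ of $v$. We show that the fixing is allowed iff $F\ne\emptyset$, and that then $\Comp(f')=F$.

If $f(a)-s\notin\{0,1\}$ for some neighbor $a\in A$ of $v$, the fixing is not allowed and $F=\emptyset$.
Otherwise $f'$ is an assignment. Take a function $g:V\setminus A\to[k]$ with $g(v)=s$, and let $g'$ be its
restriction to $V\setminus(A\cup\{v\})$. The conditions for $g\in\Comp(f)$ and for $g'\in\Comp(f')$ differ only on the edges
$vu$ with $u\notin A$. There the former asks for $|s-g(u)|\le1$, and the latter asks in addition for $g(u)\le s$.
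Hence $\Comp(f')=F$.
\end{proof}

We next encode $\Comp(f)$ by one integer for each vertex outside $A=\dom(f)$. Let $\dist$ denote the distance in $G-A$.
For $v\notin A$ put
$$\lo_f(v)=\max\big(\{1\}\cup\{f(a)-1-\dist(u,v)\}_{au}\big),\qquad
\hi_f(v)=\min\big(\{k\}\cup\{f(a)+\dist(u,v)\}_{au}\big),$$
where $au$ ranges over the edges with $a\in A$ and $u$ in the component of $G-A$ containing $v$.
Both functions are $1$-smooth and can be computed in polynomial time.

\begin{definition}
The {\em signature} of a feasible assignment $f$ is the function $h_f=\lo_f+\hi_f$, defined on $V\setminus\dom(f)$.
\end{definition}

\begin{lemma}\label{l:sig}
An assignment $f$ is feasible iff $\lo_f\le\hi_f$ pointwise. Two feasible assignments with the same domain have the
same signature iff they have the same completions.
\end{lemma}

\begin{proof}
Let $A=\dom(f)$. A completion $g$ satisfies $f(a)-1\le g(u)\le f(a)$ and $|g(u)-g(v)|\le\dist(u,v)$ for $a,u,v$ as above.
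Hence $\lo_f\le g\le\hi_f$. Conversely, if $\lo_f\le\hi_f$, then both functions take values in $[k]$, and
\begin{equation}\label{e:boundary}
f(a)-1\le\lo_f(u)\le\hi_f(u)\le f(a)\qquad\text{for every edge $au$ with $a\in A$ and $u\notin A$.}
\end{equation}
So $\lo_f$ and $\hi_f$ are completions, and they are the least and the greatest one.
This proves the first claim, and it also shows that $\Comp(f)$ determines $h_f$.

For the other direction, call $u\notin A$ a boundary vertex if it has a neighbor in $A$. By~\eqref{e:boundary},
such a vertex has $\hi_f(u)-\lo_f(u)\le1$, so $\lo_f(u)=\lfloor h_f(u)/2\rfloor$ and $\hi_f(u)=\lceil h_f(u)/2\rceil$.
Every completion lies between these two values at every boundary vertex. By~\eqref{e:boundary} again, every $1$-smooth
function $g:V\setminus A\to[k]$ with this property is a completion. Thus $A$ and $h_f$ determine $\Comp(f)$.
\end{proof}

\subsection{Depth-first search}

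The search goes through the slots in order. A slot that belongs to an early block is used up before the vertices
of the block are chosen, and a slot that belongs to a late block is used up afterwards. In the meantime we keep
only a list of segment numbers for the block. By a {\em word} we mean a sequence of between $1$ and $D$ letters from $[k]$.

\begin{definition}
A {\em state} is a tuple $(t,f,P,Q)$, where $0\le t\le n$, the function $f$ is a feasible assignment with a tame domain,
and $P$ and $Q$ are multisets of words. The {\em initial} state is $(0,\emptyset,\emptyset,\emptyset)$.
A state is {\em final} if $t=n$, $\dom(f)=V$ and $P=Q=\emptyset$.
\end{definition}

\begin{definition}
A {\em move} from a state $(t,f,P,Q)$ with $A=\dom(f)$ is one of the following.
\begin{enumerate}
\item {\em Place.} Fix a vertex $v\notin A$ in the segment $\sigma_{t+1}$.
\item {\em Reserve.} Append the letter $\sigma_{t+1}$ to a word of $P$ of length less than $D$, or add it to $P$ as a new word.
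\item {\em Serve.} Choose a word of $Q$ whose first letter is $\sigma_{t+1}$ and delete this letter. Discard the word if nothing is left of it.
\item {\em Redeem.} Remove a word $s_1\ldots s_\ell$ from $P$. Choose distinct vertices $x_1,\ldots,x_\ell\notin A$ that have no neighbors in $A$,
and fix them, in this order, in the segments $s_1,\ldots,s_\ell$.
\item {\em Promise.} Add a word $s_1\ldots s_\ell$ to $Q$. Choose distinct vertices $x_1,\ldots,x_\ell\notin A$ that have all their neighbors in
$A\cup\{x_1,\ldots,x_\ell\}$, and fix them, in this order, in the segments $s_1,\ldots,s_\ell$.
\end{enumerate}
The first three moves require $t<n$. They {\em consume} slot $t+1$ and increase $t$ by one. The last two leave $t$ unchanged.
A move is {\em legal} if all its fixings are allowed and the domain of the resulting assignment is tame.
\end{definition}

\begin{lemma}\label{l:complete}
If there is a valid schedule, then some sequence of legal moves leads from the initial state to a final state.
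\end{lemma}

\begin{proof}
Let $\tau$ be valid, and take a plan for $\tau$ given by Lemma~\ref{l:plan}. The word of a block lists the segments
$\sigma_{\tau(v)}$ of its vertices by increasing $\tau(v)$. For $t=0,1,\ldots,n$ we do the following.
\begin{enumerate}
\item If $t\ge1$, consume slot $t$. Let $v=\tau^{-1}(t)$ lie in the block $X$. If $X$ is punctual, place $v$.
If $X$ is early, reserve the next letter of the word of $X$. If $X$ is late, serve the next letter of the word of $X$.
\item Go through the early and late blocks with moment $t$, in the order of the plan. Redeem each early one and promise each late one,
using its word and listing its vertices by increasing $\tau$.
\end{enumerate}
The word of an early block is complete by the moment of the block. The word of a late block enters $Q$ before any of its slots is consumed.
A punctual block is the first among the blocks with its moment, so the vertices are fixed exactly in the fixing order of the plan.
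Consequently the domain after each move is empty or a prefix, hence tame. The adjacency conditions of the last two moves
hold by Definition~\ref{d:plan}.

Each vertex $v$ is fixed in the segment $\sigma_{\tau(v)}$. By Lemmas~\ref{l:color} and~\ref{l:agree}, we have
$\sigma_{\tau(u)}-\sigma_{\tau(v)}\in\{0,1\}$ whenever $uv\in E$ and $u$ is fixed before $v$. So each fixing meets the condition on
the fixed neighbors, and after it the function $v\mapsto\sigma_{\tau(v)}$ on the remaining vertices is a completion.
All moves are therefore legal. At the end every vertex is fixed and every word is used up, so the last state is final.
\end{proof}

\begin{lemma}\label{l:sound}
From a sequence of legal moves that leads from the initial state to a final state one can construct a valid schedule in polynomial time.
\end{lemma}

\begin{proof}
Follow the individual words of $P$ and $Q$ through the sequence. When a move applies to one of several equal words, pick any of them.
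Give each placed vertex the slot consumed by its move. If $x_1,\ldots,x_\ell$ redeem a word, give $x_i$ the slot that supplied the $i$-th
letter of this word. If a word is promised to $x_1,\ldots,x_\ell$, give $x_i$ the slot that later served its $i$-th letter.
Every slot is consumed once, every vertex is fixed once, and $P=Q=\emptyset$ at the end. So we obtain a bijection
$\tau:V\to[n]$, and the final assignment satisfies $f(v)=\sigma_{\tau(v)}$ for all $v$.

Regard the vertices fixed by one move as a block, whose moment is the value of $t$ after that move. Place, redeem and promise moves
give punctual, early and late blocks, respectively, so the blocks form a plan for $\tau$. In each block
$\tau(x_1)<\cdots<\tau(x_\ell)$. Hence the fixing order of this plan is the order in which the moves fixed the vertices.
Let $uv$ be an edge with $\tau(u)<\tau(v)$. By Lemma~\ref{l:agree}, the vertex $u$ was fixed before $v$.
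Since fixing $v$ was allowed, $f(u)-f(v)\in\{0,1\}$. By Lemma~\ref{l:color}, the schedule $\tau$ is valid.
\end{proof}

The {\em key} of a state $(t,f,P,Q)$ is the tuple $(t,\dom(f),h_f,P,Q)$. The algorithm is as follows.
\begin{enumerate}
\item Visit the initial state.
\item On visiting a state, record its key and try all legal moves. Recursively visit a resulting state only if its key has not been recorded.
\item If a final state is visited, apply Lemma~\ref{l:sound} to the moves on the recursion stack and return the corresponding $b$-ordering.
\item If the search ends without visiting a final state, report that no $b$-ordering exists.
\end{enumerate}

By Lemma~\ref{l:sound}, a returned ordering is correct. Suppose that the search ends without returning one. By Lemmas~\ref{l:fix} and~\ref{l:sig},
two states with equal keys have the same legal moves, and each such move takes them to states with equal keys.
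By induction on the number of moves, the key of every state reachable from the initial one has been recorded.
The key tells whether a state is final, so no final state is reachable. By Lemma~\ref{l:complete} there is no $b$-ordering.
Thus the algorithm is correct.

\section{Time and space analysis}\label{s:analysis}

Throughout this section we write
$$\kappa=3^{3/4}+5^{1/4}<2.27951+1.49535<3.775,\qquad \varepsilon_n=\frac{\log\log n}{\sqrt{\log n}}.$$

\subsection{Memory bound}

Every move consumes a slot or fixes a vertex, so the recursion has depth at most $2n$. A state and its key have polynomial size.
Up to a polynomial factor, the space used is therefore the number of recorded keys. We bound this number in three steps.

\begin{lemma}\label{l:smooth}
Let $S\subseteq V$ be cohesive. The $\rho$-smooth functions $V\to[m]$ have at most $m^{n/D+1}(2\rho+1)^{|S|+2D}$ distinct restrictions to $S$.
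\end{lemma}

\begin{proof}
Let $W$ witness that $S$ is cohesive, and choose a rooted spanning tree in each component of $G[S\cup W]$. There are $m$ possible values
at each of the at most $n/D+1$ roots. At any other vertex there are at most $2\rho+1$ possible values, given the value at its parent.
This bounds the number of restrictions to $S\cup W$, and hence to $S$.
\end{proof}

\begin{lemma}\label{l:count}
Let $A$ be tame, and let $\Gamma=(2k)^{n/D+1}\,5^{2D}$. The feasible assignments with domain $A$ have at most
$\Gamma\cdot\min\big(3^{|A|},5^{n-|A|}\big)$ distinct signatures.
\end{lemma}

\begin{proof}
A feasible assignment and any of its completions together form a $1$-smooth function $V\to[k]$.
By Lemma~\ref{l:smooth} with $S=A$, there are at most $\Gamma\cdot3^{|A|}$ feasible assignments with domain $A$.
This gives the first bound.

For the second, let $f$ be such an assignment and define $H:V\to[2k]$ by
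$$H(a)=2f(a)-1\quad\text{for }a\in A,\qquad H(v)=h_f(v)\quad\text{for }v\notin A.$$
We claim that $H$ is $2$-smooth. On edges inside $A$ this holds because $f$ is $1$-smooth. On edges inside $V\setminus A$ it holds because
$h_f$ is the sum of two $1$-smooth functions. For an edge $au$ with $a\in A$ and $u\notin A$, inequality~\eqref{e:boundary} gives
$2f(a)-2\le h_f(u)\le2f(a)$, so $|H(a)-H(u)|\le1$. Every signature is thus the restriction of a $2$-smooth function $V\to[2k]$
to the cohesive set $V\setminus A$. By Lemma~\ref{l:smooth} there are at most $\Gamma\cdot5^{n-|A|}$ signatures.
\end{proof}

\begin{lemma}\label{l:keys}
The search records at most $\kappa^n\,2^{O(\varepsilon_n n)}$ keys.
\end{lemma}

\begin{proof}
The number of distinct words is at most $(k+1)^D=2^{O(\sqrt{\log n}\,\log\log n)}$, which is less than $\sqrt n$ for large $n$.
Adding a word to $P$ consumes a slot, and adding a word to $Q$ fixes a vertex. So in a reachable state each word occurs at most $n$ times
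in $P$ and at most $n$ times in $Q$. Hence the triple $(t,P,Q)$ takes at most $(n+1)^{1+2\sqrt n}$ values.

We count the pairs $(\dom(f),h_f)$ using Lemma~\ref{l:count} and the inequality $\min(x,y)\le x^{3/4}y^{1/4}$. Their number is at most
$$\Gamma\sum_{a=0}^n\binom na\min\big(3^a,5^{n-a}\big)\le
\Gamma\sum_{a=0}^n\binom na\big(3^{3/4}\big)^a\big(5^{1/4}\big)^{n-a}=\Gamma\kappa^n.$$
Finally, $\log k=O(\log\log n)$ and $D=\lceil\sqrt{\log n}\,\rceil$, so $\Gamma=2^{O(\varepsilon_n n)}$.
\end{proof}

\subsection{Time bound}

\begin{lemma}\label{l:time}
The search runs in $\kappa^n\,2^{O(\varepsilon_n n)}$ time.
\end{lemma}

\begin{proof}
At most one state is visited for each key. A state has $O(n)$ place, reserve and serve moves, and at most $2D(nk)^D$ redeem and promise moves.
By Lemma~\ref{l:sig}, we can check the fixings of a move and compute the new signature in polynomial time.
Tameness is tested in $n^{O(D)}$ time by trying all sets $W$ with at most $2D$ elements. If the recorded keys are kept in a balanced search tree,
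each lookup and insertion takes polynomial time. So each visited state costs $n^{O(D)}=2^{O(\log^{3/2}n)}$ time, and the claim follows from Lemma~\ref{l:keys}.
\end{proof}

The case $b\le n/\log^2n$ was solved within a smaller bound at the beginning of Section~\ref{s:alg}. Running through the components of the input graph
and through all values of $b$ adds a polynomial factor. Since $\varepsilon_n\to0$ and $\kappa<3.775$, Lemmas~\ref{l:keys} and~\ref{l:time} give our main result.

\begin{theorem}
There is a deterministic algorithm that, given a graph $G$ on $n$ vertices, finds an ordering of bandwidth ${\rm bw}(G)$ in time and space
$$\big(3^{3/4}+5^{1/4}\big)^n\cdot2^{O(n\log\log n/\sqrt{\log n})}=O(3.775^n).$$
\end{theorem}

\end{document}
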